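# A short proof of local existence for the three-dimensional Muskat problem with viscosity jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Córdoba, Córdoba and Gancedo proved local existence in $H^k$, $k\ge4$, for the three-dimensional Muskat problem with different densities and viscosities. Their interface satisfies the chord-arc and Rayleigh–Taylor conditions and need not be a graph. We give a short, complete proof. With a suitable tangential velocity, all three coordinates of the interface solve the same nonlocal diffusion equation, whose kernel is the Rayleigh–Taylor function divided by the cube of the distance. The energy estimate then reduces to the Leibniz rule and the positivity of this kernel.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb M$ be $\mathbb R^2$ (the asymptotically flat case) or a torus $\mathbb R^2/\Gamma$ (the doubly periodic case). Functions on the torus are viewed as periodic functions on $\mathbb R^2$. Write $\|\cdot\|_q$ for the norm of $H^q=H^q(\mathbb M)$, and fix an integer $k\ge4$.

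An *interface* is a map $X(\alpha)=(\alpha,0)+U(\alpha)$, with $U:\mathbb M\to\mathbb R^3$, for which
$$\|U\|_{\mathcal X^k}=\|(U_1,U_2)\|_{L^3}+\|U_3\|_{L^2}+\|\nabla U\|_{k-1},\qquad F(X)=\sup_{\alpha\ne\beta}\frac{|\alpha-\beta|}{|X(\alpha)-X(\beta)|}$$
are finite. The surface $S=X(\mathbb R^2)$ separates an upper region $D^+$ from a lower region $D^-$. The normal $N=\partial_1X\wedge\partial_2X$ points into $D^+$, and $|N|^{-1}\le F(X)^2$. The fluid in $D^\pm$ has viscosity $\mu^\pm>0$ and density $\rho^\pm$. Put
$$\varrho=\rho^--\rho^+,\qquad A=\frac{\mu^--\mu^+}{\mu^-+\mu^+}\in(-1,1).$$

A *Darcy flow* for $X$ is a distributional solution on $\mathbb M\times\mathbb R$ of
$$\mu v=-\nabla p-\rho e_3,\qquad \operatorname{div}v=0,$$
such that $v$ is bounded, is uniformly Hölder continuous in each of $D^\pm$, tends to $0$ as $|x_3|\to\infty$, and has $v\cdot N\in L^2(\mathbb M)$. In particular $p$ and $v\cdot N$ do not jump across $S$. The *Rayleigh–Taylor function* is
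$$\sigma=(\nabla p^+-\nabla p^-)\cdot N=(\mu^--\mu^+)\,v\cdot N+\varrho N_3. \tag{1.1}$$
The *Muskat problem* is the evolution law $\partial_tX\cdot N=v\cdot N$.

We call $X$ *isothermal* if $|\partial_1X|=|\partial_2X|$ and $\partial_1X\cdot\partial_2X=0$. On the torus we require this only after a linear change of $\alpha$, which may depend on time, because the period lattice of an isothermal parametrization records the conformal type of the surface.

When $\sigma>0$, set $\mathcal E(X)=\|U\|_{\mathcal X^k}+F(X)+\sup\sigma^{-1}$. Throughout, $M\ge2$, and $P$ denotes a quantity $CM^C$. Here $C$ depends only on $k,\mu^\pm,\rho^\pm,\mathbb M$ and may change from line to line.

**Theorem 1** (Córdoba–Córdoba–Gancedo [9, §4]). *Every interface has a Darcy flow, unique up to a constant in $p$. Let $X_0$ be an interface with $\sigma_0>0$ and $\mathcal E(X_0)\le M$. Then for some $T\ge1/P$ the Muskat problem has a solution with $X(0)=X_0$ and*
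$$U\in C([0,T];\mathcal X^k)\cap C^1([0,T];\mathcal X^{k-1}),\qquad \sigma>0,\qquad \mathcal E(X(t))\le P.$$
*If $X_0$ is isothermal, $X(t)$ can be taken isothermal for all $t\in[0,T]$.*

### 1.2. Previous proofs

Ambrose [3] studied the three-dimensional problem in isothermal coordinates. The proof of Theorem 1 in [9] also uses these coordinates, and represents the flow by a vortex sheet. It extracts $\sigma$ from the differentiated Birkhoff–Rott integral through a long chain of cancellations. It then estimates the time derivatives of the sheet strength and of $\sigma$, and refers to the two-dimensional paper [8] for the approximation scheme.

For graphs, much lower regularity is now known. Nguyen and Pausader [15] treat all subcritical Sobolev spaces by paradifferential calculus, and remark that non-graph interfaces would require substantial additional technicalities. Matioc and Prokert [14] obtain a semiflow in the same spaces by localizing singular integrals and applying abstract parabolic theory. Abels, Matioc and Walker [1] reach a critical Besov space for planar graphs. These results do not contain Theorem 1, and I know of no simpler proof of it than [9].

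### 1.3. What is new

For an interface $X$ and a function $s$, define
$$L[s]f(\alpha)=\frac1{2\pi}\lim_{R\to\infty}\int_{|y|<R}\frac{f(\alpha+y)-f(\alpha)-y\cdot\nabla f(\alpha)}{|X(\alpha+y)-X(\alpha)|^3}\,s(\alpha+y)\,dy .$$
We show that, for one choice of tangential velocity, the Muskat problem is
$$\boxed{(\mu^++\mu^-)\,\partial_tU=L[\sigma]U,\qquad \sigma-A\,N\cdot L[\sigma]U=\varrho N_3.} \tag{1.2}$$

Three features make this system easy to solve.

* The operator $L[\sigma]$ is scalar, and its kernel is positive exactly when the Rayleigh–Taylor condition holds.
* Its numerator vanishes to second order, so derivatives falling on the denominator are harmless.
* The map $s\mapsto L[s]U$ gains a derivative, so $\sigma$ can be treated as a given coefficient.

**Theorem 2.** *In the situation of Theorem 1, suppose that $\|U_0\|_k\le M$. Then for some $T\ge1/P$, system (1.2) has a solution*
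$$U\in C([0,T];H^k)\cap C^1([0,T];H^{k-1})\cap L^2(0,T;H^{k+1/2})$$
*with $U(0)=U_0$, $\|U\|_k\le2M$, $F(X)\le2M$ and $\sigma\ge1/(2M)$. It solves the Muskat problem. It is the only solution of (1.2) in $C([0,T];H^k)$ with this initial value and bounded $F(X)$.*

The new contribution is the formulation (1.2) and the resulting proof, which treats both geometries at once and includes the construction of the solution. No Birkhoff–Rott estimates, evolution equation for $\sigma$, paradifferential calculus or semigroup theory are needed. Isothermal coordinates enter only in §6, as a change of variables in a solution already constructed. No lemma of [9] is used.

Several ingredients are classical. Source sheets in porous media go back at least to de Josselin de Jong [11]. The fact that $\Delta p$ is a surface measure with density $\sigma$ appears in [9, §2], where it serves to show that $p$ is continuous. For graphs with equal viscosities, (1.2) is a known form of the Córdoba–Gancedo equation [10]; see [5]. Choosing a tangential velocity to make a geometric flow strictly parabolic is in the spirit of DeTurck [12].

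## 2. Tools

Let $\mathcal H^q=\mathbb R+H^q$. On $\mathbb R^2$, we write $\bar s$ for the constant part of $s$ and set $\|s\|_q=|\bar s|+\|s-\bar s\|_q$. On the torus, $\bar s$ is the mean of $s$.

We use interpolation, the embedding $H^{j+2}\subset C^{j,1/2}$, and the product rules
$$\|gh\|_q\le C\|g\|_\ell\|h\|_q\quad(\ell>1,\ |q|\le \ell),\qquad \|gh\|_0\le C\|g\|_\ell\|h\|_q\quad(\ell,q\ge0,\ \ell+q>1). \tag{2.1}$$
We also use Moser's inequality $\|\Phi(g)-\Phi(0)\|_j\le C\|\Phi\|_{C^{j+1}}(1+\|g\|_{L^\infty})^j\|g\|_j$.

Write
$$\tau_yf=f(\cdot+y),\qquad \delta_yf=\tau_yf-f,\qquad Q_yf=\delta_yf-y\cdot\nabla f,\qquad d\nu=\frac{dy}{2\pi|y|^3}.$$
Let $R_y=Q_y$ for $|y|<1$ and $R_y=\delta_y$ for $|y|\ge1$. By Plancherel's theorem,
$$\|\delta_yf\|_q\le C|y|^\ell\|f\|_{q+\ell}\quad(0\le\ell\le1),\qquad \|Q_yf\|_q\le C|y|^\ell\|f\|_{q+\ell}\quad(1\le\ell\le2). \tag{2.2}$$
Consequently
$$\int\|R_yf\|_q\,d\nu\le C\|f\|_{q+3/2},\qquad \int|y|^{-1/2}\|Q_yf\|_q\,d\nu\le C\|f\|_{q+2}. \tag{2.3}$$

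We need one singular integral estimate, the *method of rotations* [4]. Let $\Theta(\alpha,y)$ be odd and homogeneous of degree $-2$ in $y$, with $|\Theta|\le1$ for $|y|=1$. Then
$$\int_{\varepsilon<|y|<R}\Theta(\cdot,y)\,\tau_yg\,dy=\frac12\int_{S^1}\Theta(\cdot,\theta)\int_{\varepsilon<|r|<R}\tau_{r\theta}g\,\frac{dr}r\,d\theta. \tag{2.4}$$
The inner integral is the Fourier multiplier $2i\int_\varepsilon^R\sin(r\theta\cdot\xi)\,dr/r$, which is uniformly bounded and converges pointwise. Hence (2.4) has $L^2$ norm at most $C\|g\|_0$, and converges in $L^2$ as $\varepsilon\to0$ or $R\to\infty$.

## 3. The operator $L$

In §§3–4 we assume $\|U\|_k\le2M$ and $F(X)\le2M$.

Choose a smooth function $\Phi$ on $\mathbb R^3$ with $\Phi(x)=|x|^{-3}$ for $|x|\ge1/(2M)$ and $\|\Phi\|_{C^{k+2}}\le P$. For $y=r\theta$, $|\theta|=1$, $r>0$, set
$$c_y=\frac{|y|^3}{|\delta_yX|^3}=\Phi\big((\theta,0)+\delta_yU/r\big).$$
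Moser's inequality and (2.2) give
$$\|c_y-1\|_{k-1}\le P,\qquad \|c_y-1\|_j\le P|y|^{-1/2}\|U\|_{j+1/2}\quad(j\le k). \tag{3.1}$$
Together with the fundamental theorem of calculus and (2.1), Moser's inequality also gives
$$\|\Phi((\theta,0)+g)-\Phi((\theta,0)+g')\|_j\le P\|g-g'\|_j\quad(0\le j\le k-1) \tag{3.2}$$
whenever $\|g\|_{k-1},\|g'\|_{k-1}\le CM$.

Now write $L$ as a jump part plus a drift:
$$L[s]f=\int a_y\,R_yf\,d\nu-b\cdot\nabla f,\qquad a_y=c_y\,\tau_ys,\qquad b=\lim_{R\to\infty}\int_{1<|y|<R}y\,a_y\,d\nu. \tag{3.3}$$
The coefficients satisfy
$$\|a_y\|_j+\|b\|_j\le P\|s\|_j\qquad(0\le j\le k-1). \tag{3.4}$$
For $a_y$ this follows from (2.1). For $b$, split $a_y=(c_y-1)\tau_ys+\tau_ys$. The first part is absolutely integrable by (3.1). The second gives an operator of type (2.4) that commutes with derivatives and annihilates constants.

**Lemma 3.** *The following bounds hold for $s\in\mathcal H^\infty$ and $f\in H^\infty$, and extend by density.*

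(a) $\|L[s]f\|_0+\|L[\partial_is]f\|_0\le P\|s\|_0\|f\|_4$. *If $s\in L^2$, also* $\|L[s]f\|_{L^1}\le P\|s\|_0\|f\|_4$.

(b) $\|L[s]f\|_q\le P\|s\|_2\|f\|_{q+1}$ *for* $q\in\{0,-\frac12\}$.

(c) $\|L[s]f\|_j\le P\|s\|_{j-1}\|f\|_k$ *for* $1\le j\le k-1$.

(d) *If $U\in H^\infty$ and $|\gamma|=k$, then* $\|\partial^\gamma L[s]U-L[s]\partial^\gamma U\|_0\le P\|s\|_{k-1}\|U\|_{k+1/2}$.

*Proof.* (a) The two bounds for $L[s]f$ follow from (3.3), (3.4), (2.3) and Hölder's inequality.

For $L[\partial_is]f$ we may assume $s\in H^\infty$. Let
$$\kappa=\frac{Q_yf}{|\delta_yX|^3},\qquad \kappa_0=\frac{\nabla^2f[y,y]}{2|y\cdot\nabla X|^3}.$$
The function $\kappa_0$ is even and homogeneous of degree $-1$ in $y$, and
$$\partial_{y_i}\kappa=\frac{\delta_y\partial_if}{|\delta_yX|^3}-3\,Q_yf\,\frac{\delta_yX\cdot\tau_y\partial_iX}{|\delta_yX|^5}.$$
Since $f,U\in C^{2,1/2}$, Taylor's formula gives, with constants $P\|f\|_4$,
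$$\begin{aligned}
\kappa&=\kappa_0+O(|y|^{-1/2}),&\partial_{y_i}\kappa&=\partial_{y_i}\kappa_0+O(|y|^{-3/2})&&(|y|<1),\\
\kappa&=O(|y|^{-2}),&\partial_{y_i}\kappa&=O(|y|^{-3})&&(|y|>1).
\end{aligned}$$
Integrate $\kappa\,\partial_{y_i}\tau_ys$ by parts on $\varepsilon<|y|<R$. Both boundary terms vanish in the limit, the inner one because $\kappa_0$ is even. The resulting kernel is $-\mathbf 1_{|y|<1}\partial_{y_i}\kappa_0$ plus a kernel dominated by an integrable function of $y$. Apply (2.4) to the first and Minkowski's inequality to the second.

(b) The drift and the region $|y|>1$ are controlled by (2.1) and (3.4). For $y=r\theta$ with $r<1$, compare $a_y$ with $a^\theta=s\,|\theta\cdot\nabla X|^{-3}$. By (2.2) and (3.2),
$$\|a_y-a^\theta\|_{3/2}\le P\big(\|\delta_ys\|_{3/2}+\|s\|_2\|Q_yU\|_2/r\big)\le Pr^{1/2}\|s\|_2.$$
Also $\|Q_yf\|_q\le Cr\|f\|_{q+1}$, and $r^{3/2}$ is $\nu$-integrable near $0$. So we may replace $a_y$ by $a^\theta$. As $a^\theta$ is even in $\theta$, what remains is
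$$\frac1{2\pi}\int_{S^1}a^\theta\int_0^1\frac{\tau_{r\theta}f+\tau_{-r\theta}f-2f}{2r^2}\,dr\,d\theta.$$
The inner integral has symbol $\int_0^1(\cos(r\theta\cdot\xi)-1)r^{-2}dr=O(|\xi|)$. Conclude by (2.1).

(c), (d) Let $1\le j=|\gamma|\le k$, and take $f=U$ if $j=k$. By the Leibniz rule,
$$\partial^\gamma L[s]f=\sum_{\eta\le\gamma}\binom\gamma\eta T_\eta,\qquad T_\eta=\int\partial^{\gamma-\eta}a_y\,R_y\partial^\eta f\,d\nu-\partial^{\gamma-\eta}b\cdot\nabla\partial^\eta f.$$
We distinguish cases according to $i=|\eta|$.

*Case $1\le i\le k-2$.* By (3.4), the coefficients are bounded in $\mathcal H^{i-1}$ by $P\|s\|_{j-1}$. By (2.3), the other factors are controlled in $H^{k-i-3/2}$ by $C\|f\|_k$. The exponents add up to $k-\frac52>1$, so (2.1) gives $\|T_\eta\|_0\le P\|s\|_{j-1}\|f\|_k$.

*Case $i=k-1$.* If $j=k-1$, then $T_\eta=L[s]\partial^\gamma f$, and (b) applies because $j-1\ge2$. If $j=k$, the coefficients lie in $H^{k-2}\subset L^\infty$, and (2.3) gives $\|T_\eta\|_0\le P\|s\|_{k-1}\|U\|_{k+1/2}$.

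*Case $i=k$.* Here $T_\eta=L[s]\partial^\gamma U$ is the term subtracted in (d).

*Case $i=0$.* We have
$$T_0=L[\partial^\gamma s]f+\int g_y\,Q_yf\,d\nu,\qquad g_y=\partial^\gamma(c_y\tau_ys)-c_y\,\partial^\gamma\tau_ys.$$
By (a), the first term has $L^2$ norm at most $P\|s\|_{j-1}\|f\|_4$. Put $m=\max(j,k-1)$. Each term of $g_y$ has $l\ge1$ derivatives on $c_y$, so it is a product of elements of $H^{m-l}$ and $\mathcal H^{l-1}$. By (2.1) and (3.1),
$$\|g_y\|_0\le P|y|^{-1/2}\|U\|_{m+1/2}\|s\|_{j-1}.$$
By (2.3) with $q=2$, the integral has $L^2$ norm at most $P\|U\|_{m+1/2}\|s\|_{j-1}\|f\|_4$. This proves (c) and (d). ∎

The next lemma is the only estimate that uses the sign of $s$. Its proof is the pointwise identity behind the Córdoba–Córdoba inequality [7].

**Lemma 4.** *If $\|s\|_3\le P$ and $s\ge1/(2M)$, then for $w\in H^1$*
$$\langle L[s]w,w\rangle_{L^2}\le-P^{-1}\|w\|_{1/2}^2+P\|w\|_0^2.$$

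*Proof.* By Lemma 3(b) we may take $w\in H^\infty$. We have $2wR_yw=R_y(w^2)-(\delta_yw)^2$, and the transpose of $R_y$ is $R_{-y}$. Hence
$$2\langle L[s]w,w\rangle=-\iint a_y(\delta_yw)^2\,d\alpha\,d\nu+\int w^2\Big(\int R_{-y}a_y\,d\nu+\operatorname{div}b\Big)d\alpha.$$
By (3.4), $a_y$ and $b$ are bounded by $P$ in $C^{1,1/2}$. Thus $|R_{-y}a_y|\le P\min(|y|^{3/2},1)$, and the bracket is bounded by $P$. Finally $a_y\ge1/P$, and $\iint(\delta_yw)^2\,d\alpha\,d\nu=2\|(-\Delta)^{1/4}w\|_0^2$ by Plancherel's theorem. ∎

## 4. The pressure

Put $Ks=N\cdot L[s]U$. By Lemma 3(a), $K$ maps $\mathcal H^0\to L^2$ and $L^2\to L^1\cap L^2$, with norms at most $P$. Since $Q_yU=Q_yX$ and $y\cdot\nabla X\perp N$, the kernel of $K$ is $N\cdot\delta_yX/(2\pi|\delta_yX|^3)$.

For bounded, uniformly Hölder continuous $s\in\mathcal H^0$, consider the single-layer field
$$E[s](x)=\frac1{4\pi}\lim_{R\to\infty}\int_{|\beta|<R}\frac{x-X(\beta)}{|x-X(\beta)|^3}\,s(\beta)\,d\beta.$$
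We use its classical properties. It is bounded, curl-free, and uniformly Hölder continuous in each of $D^\pm$. Its divergence is the image of the measure $s\,d\alpha$ under $X$. Its traces and limits satisfy
$$E^+\wedge N=E^-\wedge N,\qquad 2E^\pm\cdot N=-Ks\pm s,\qquad E\to\pm\tfrac12\bar s\,e_3\quad(x_3\to\pm\infty). \tag{4.1}$$

The local statements are the textbook jump relations [6, Ch. 2]. They hold uniformly because $X$ is bi-Lipschitz with bounded second derivatives. For the distant part of the integral, replacing $X(\beta)$ by $(\beta,0)$ changes the kernel by $O(|x-(\beta,0)|^{-3})$, and the gradient of the kernel has the same size. So convergence, boundedness and the limits at infinity need only be checked for a plane. There the constant $\bar s$ produces $\pm\frac12\bar se_3$. The distant contribution of $s-\bar s$ is bounded and tends to zero, by Cauchy–Schwarz on $\mathbb R^2$ and by cancellation over each period cell on the torus.

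On the torus, the flux of $E^+$ through one period of $S$ equals the flux at $x_3=+\infty$, so (4.1) gives $\int Ks=0$. Thus $\overline{Ks}=0$ in both geometries.

The next lemma combines Poincaré's energy argument with a Rellich identity. Rellich identities are the standard tool for such bounds [16, 9, 14].

**Lemma 5.** *The operator $I-AK$ is invertible on $L^2$ and on $\mathcal H^0$, and its inverse has norm at most $P$.*

*Proof.* Let $Z=\{s\in L^1\cap L^2:\bar s=0\}$, so that $\|Ks\|_Z\le P\|s\|_0$ for $s\in L^2$. Let $G$ be the even fundamental solution of $\Delta$ on $\mathbb M\times\mathbb R$. It is $-1/(4\pi|x|)$ when $\mathbb M=\mathbb R^2$. On the torus it has the same singularity, and equals $|x_3|/(2|\mathbb M|)$ up to an exponentially decaying term. Define
$$[s,g]=-\iint G(X(\alpha)-X(\beta))\,s(\beta)\,g(\alpha)\,d\beta\,d\alpha.$$
The kernel is bounded by $P(1+\operatorname{dist}_{\mathbb M}(\alpha,\beta)^{-1})$, so $|[s,g]|\le P\|s\|_Z\|g\|_Z$.

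Take $s\in Z\cap C_c^\infty(\mathbb M)$. Then $E=E[s]$ is the gradient of the potential $\int G(x-X(\beta))s(\beta)\,d\beta$. For $\mathbb M=\mathbb R^2$ the potential is $O(|x|^{-1})$ and $E=O(|x|^{-2})$. On the torus the potential is bounded and $E$ decays exponentially. Green's formula and (4.1) therefore give $2\int_{D^\pm}|E|^2=[s,s\mp Ks]$, and so
$$|[s,Ks]|\le[s,s]=\int|E|^2. \tag{4.2}$$

The field $N\circ X^{-1}$ is $P$-Lipschitz on $S$. Extend it to a bounded $P$-Lipschitz field $\Xi$ on $\mathbb M\times\mathbb R$. In $D^\pm$,
$$\operatorname{div}\big(|E|^2\,\Xi-2(E\cdot\Xi)E\big)=|E|^2\operatorname{div}\Xi-2E\cdot(E\cdot\nabla)\Xi.$$
On $S$, the scalar product of the field in parentheses with $N$ is $|E\wedge N|^2-(E\cdot N)^2$. By (4.1), its jump is $s\,Ks$. Hence
$$|\langle s,Ks\rangle_{L^2}|\le P\,[s,s]. \tag{4.3}$$
By density, the inequalities in (4.2) and (4.3) hold for all $s\in Z$.

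Let $|\lambda|\le|A|$, $s\in Z$ and $g=s-\lambda Ks$. By (4.2) and Cauchy–Schwarz,
$$(1-|A|)[s,s]\le[s,g]\le[s,s]^{1/2}[g,g]^{1/2},$$
so $[s,s]\le P\|g\|_Z^2$. Now (4.3) gives $\|s\|_0^2\le\|s\|_0\|g\|_0+P\|g\|_Z^2$, and thus $\|s\|_0\le P\|g\|_Z$.

For general $s\in L^2$ and $g=s-\lambda Ks$, apply this to $Ks\in Z$, which satisfies $(I-\lambda K)Ks=Kg$. We get $\|Ks\|_0\le P\|g\|_0$, hence $\|s\|_0\le P\|g\|_0$. The method of continuity in $\lambda$ gives invertibility on $L^2$. On $\mathcal H^0$ the inverse is $g\mapsto g+(I-AK)^{-1}AKg$. ∎

**Proposition 6.** *The interface $X$ has a Darcy flow, unique up to a constant in $p$. It satisfies*
$$\sigma-AK\sigma=\varrho N_3,\qquad(\mu^++\mu^-)\,v\cdot N=K\sigma,\qquad\|\sigma\|_{k-1}\le P. \tag{4.4}$$

*Proof.* Define $\sigma=(I-AK)^{-1}\varrho N_3\in\mathcal H^0$. Lemma 3(c) gives successively $\|\sigma\|_j\le P+P\|\sigma\|_{j-1}$ for $j=1,\dots,k-1$, so $\|\sigma\|_{k-1}\le P$. Also $\bar\sigma=\varrho\overline{N_3}=\varrho$. Define $p$ by
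$$\nabla p=E[\sigma]-\tfrac12(\rho^++\rho^-)e_3, \tag{4.5}$$
and define $v$ by Darcy's law. By (4.1), $v\to0$ as $|x_3|\to\infty$, and
$$2\mu^\pm\,v^\pm\cdot N=K\sigma\mp(\sigma-\varrho N_3). \tag{4.6}$$
The right side is $(1\mp A)K\sigma$, so both normal traces equal $K\sigma/(\mu^++\mu^-)\in L^2$. Thus $\operatorname{div}v=0$. We have a Darcy flow, and by (4.1) its Rayleigh–Taylor function is $\sigma$.

Conversely, take any Darcy flow and define $\sigma$ by (1.1). The pressure is continuous and harmonic off $S$, so $\Delta p$ is the image of $\sigma\,d\alpha$ under $X$. The field $\nabla p-E[\sigma]$ is then bounded, curl-free and divergence-free, hence constant. Averaging its limits as $x_3\to\pm\infty$ gives (4.5), and therefore (4.6). Adding the two identities (4.6) and using (1.1) yields the two equations in (4.4). Lemma 5 now gives uniqueness. ∎

In particular, every solution of (1.2) satisfies $\partial_tX\cdot N=v\cdot N$, so it solves the Muskat problem.

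## 5. Proof of Theorem 2

After rescaling time, (1.2) reads
$$\partial_tU=V(U):=L[\sigma]U,\qquad \sigma=(I-AK)^{-1}\varrho N_3.$$
By (4.4) and Lemma 3(c), $\|V(U)\|_{k-1}\le P$.

### Step 1: the energy estimate

Let $U\in H^\infty$ satisfy the assumptions of §3 and $\sigma\ge1/(2M)$. Lemma 3(d) and Lemma 4, applied to $w=\partial^\gamma U$ with $|\gamma|=k$, give
$$\langle V(U),U\rangle_{H^k}\le-P^{-1}\|U\|_{k+1/2}^2+P\|U\|_{k+1/2}+P.$$
By Young's inequality,
$$\langle V(U),U\rangle_{H^k}\le-P^{-1}\|U\|_{k+1/2}^2+P. \tag{5.1}$$
Lemma 3(d), together with Lemma 3(b) for $q=-\frac12$, also gives
$$\|V(U)\|_{k-1/2}\le P\|U\|_{k+1/2}. \tag{5.2}$$

### Step 2: differences

Let $U$ and $U'$ both satisfy the assumptions of §3. Put $W=U-U'$, and mark objects belonging to $U'$ with a prime. We have
$$(L-L')[s]f=\int(c_y-c_y')\,\tau_ys\,Q_yf\,d\nu.$$
By (3.2), $\|c_y-c'_y\|_j\le P|y|^{-1/2}\|W\|_{j+1/2}$. So (2.1) and (2.3) give
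$$\|(L-L')[s]f\|_j\le P\|s\|_{k-1}\|f\|_{\max(j,2)+2}\|W\|_{j+1/2}\qquad(0\le j\le k-1). \tag{5.3}$$
Next,
$$(I-AK')(\sigma-\sigma')=(N-N')\cdot\big(\varrho e_3+AL[\sigma]U\big)+AN'\cdot\big(L[\sigma]W+(L-L')[\sigma]U'\big).$$
Lemma 5, Lemma 3(b) and (5.3) yield
$$\|\sigma-\sigma'\|_0\le P\|W\|_1. \tag{5.4}$$
We draw three conclusions from the identity
$$V(U)-V(U')=L[\sigma]W+(L-L')[\sigma]U'+L'[\sigma-\sigma']U'. \tag{5.5}$$

First, by Lemma 3(a,b), (5.3) and (5.4),
$$\|V(U)-V(U')\|_0\le P\|W\|_1. \tag{5.6}$$

Second, the last two terms of (5.5) have $H^1$ norm at most $P\|W\|_{3/2}$, by (5.3), Lemma 3(c) and (5.4). Since $\nabla a_y$ and $\nabla b$ are bounded, (2.3) also gives
$$\|\partial_iL[\sigma]W-L[\sigma]\partial_iW\|_0\le P\|W\|_{3/2}.$$
If $\sigma\ge1/(2M)$, Lemma 4 and Young's inequality therefore give
$$\langle V(U)-V(U'),W\rangle_{H^1}\le-P^{-1}\|W\|_{3/2}^2+P\|W\|_{3/2}\|W\|_1\le P\|W\|_1^2. \tag{5.7}$$
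With Gronwall's lemma, this proves uniqueness.

Third, $V$ is continuous from $H^k$ to $H^{k-1}$. Indeed, let $U\to U'$ in $H^k$. By (5.4) and interpolation, $\sigma\to\sigma'$ in $\mathcal H^{k-2}$. The first and third terms of (5.5) then tend to zero in $H^{k-1}$, by Lemma 3(c). By (5.3), $(L-L')[\sigma]f\to0$ in $H^{k-1}$ for each $f\in H^\infty$. By Lemma 3(c) and density, the same holds for $f=U'$.

### Step 3: the chord-arc and Rayleigh–Taylor conditions

Let $\mathcal O=\{U:\|U\|_k\le2M,\ \|U-U_0\|_1\le\varepsilon\}$. On $\mathcal O$, interpolation gives
$$\|\nabla(U-U_0)\|_{L^\infty}\le C\|U-U_0\|_3\le P\varepsilon^{1/3}.$$
For a suitable $\varepsilon=1/P$ it follows that $F(X)\le2M$. Then (5.4) and (4.4) give
$$\|\sigma-\sigma_0\|_{L^\infty}\le C\|\sigma-\sigma_0\|_0^{1/3}\|\sigma-\sigma_0\|_3^{2/3}\le P\varepsilon^{1/3}.$$
For a smaller $\varepsilon=1/P$, we also have $\sigma\ge1/(2M)$. All the preceding estimates thus hold on $\mathcal O$.

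### Step 4: construction

Let $J_n$ be the Fourier projection onto $|\xi|\le n$, with $n$ so large that $\|J_nU_0-U_0\|_1<\varepsilon/2$. By (5.6),
$$\partial_tU^n=J_nV(U^n),\qquad U^n(0)=J_nU_0$$
is an ordinary differential equation with Lipschitz right side on $\mathcal O\cap J_nL^2$. While $U^n\in\mathcal O$, (5.1) and the bound on $V$ give
$$\frac d{dt}\|U^n\|_k^2+P^{-1}\|U^n\|_{k+1/2}^2\le P,\qquad\|\partial_tU^n\|_{k-1}\le P.$$
So $U^n$ stays in the interior of $\mathcal O$ up to a time $T\ge1/P$ independent of $n$. The sequence is bounded in $L^2(0,T;H^{k+1/2})$. By (5.2), $\partial_tU^n$ is bounded in $L^2(0,T;H^{k-1/2})$.

Since $\|(1-J_n)V(U^n)\|_1\le P/n$, (5.7) gives, for $m\ge n$,
$$\frac d{dt}\|U^n-U^m\|_1^2\le P\|U^n-U^m\|_1^2+Pn^{-2}.$$
Thus $U^n$ converges in $C([0,T];H^1)$. The limit $U$ takes values in $\mathcal O$, and solves $\partial_tU=V(U)$ by (5.6).

By weak compactness, $U\in L^2(0,T;H^{k+1/2})$ and $\partial_tU\in L^2(0,T;H^{k-1/2})$. These two properties imply $U\in C([0,T];H^k)$ by [13, Ch. 1, Thm. 3.1]. The continuity of $V$ then gives $\partial_tU\in C([0,T];H^{k-1})$. ∎

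## 6. Proof of Theorem 1

Only changes of parameter remain. These do not affect the Darcy flow or the law $\partial_tX\cdot N=v\cdot N$, and they multiply $\sigma$ by a Jacobian.

We use the following consequence of the chain rule. Let $\phi=\mathrm{id}+\zeta$, with $\zeta$ bounded, $\|\nabla\zeta\|_{L^\infty}\le\frac12$ and $\|\nabla\zeta\|_{k-1}\le P$. Then $\phi$ is a diffeomorphism. Composition with $\phi^{\pm1}$ has norm at most $P$ on $H^j$ and $\mathcal X^j$ for $j\le k$, and is strongly continuous in $\zeta$ for the norm $\|\zeta\|_{L^\infty}+\|\nabla\zeta\|_{k-1}$. On $L^2$ and $L^3$ this follows from a change of variables and density. The general case follows by induction from (2.1) and
$$\nabla(f\circ\phi)=(\nabla f\circ\phi)\nabla\phi,\qquad\nabla(f\circ\phi^{-1})=\big(\nabla f\,(\nabla\phi)^{-1}\big)\circ\phi^{-1}.$$

### Data in $\mathcal X^k$

On the torus, $\mathcal X^k=H^k$ and Theorem 2 applies directly. On $\mathbb R^2$, let $u$ be the horizontal part of $U_0$, and let $\zeta$ be its mollification at scale $R$. Then
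$$\|\nabla\zeta\|_{L^\infty}\le CR^{-1}\|\nabla u\|_0,\qquad\|u-\zeta\|_0\le CR\|\nabla u\|_0.$$
Take $R=CM$, so that $\|\nabla\zeta\|_{L^\infty}\le\frac12$, and put $\phi=\mathrm{id}+\zeta$. Then
$$X_0\circ\phi^{-1}-(\alpha,0)=(U_0-(\zeta,0))\circ\phi^{-1}$$
has $H^k$ norm at most $P$. In particular, Proposition 6 applies to every interface after reparametrization.

Apply Theorem 2 to $X_0\circ\phi^{-1}$, with $M$ replaced by $P$, and compose the solution with $\phi$. In both geometries we now have a solution $Y$ with $Y(0)=X_0$, $\sigma>0$ and $\mathcal E(Y)\le P$. Moreover $Y-X_0$ is bounded by $P$ in $C([0,T];H^k)\cap C^1([0,T];H^{k-1})$. This proves all but the last sentence of Theorem 1.

### Isothermal data

Let $z$ be an area-preserving linear complex coordinate in which $X_0$ is isothermal. On $\mathbb R^2$ it is $\alpha_1+i\alpha_2$; on the torus its distortion is at most $P$. In this coordinate, the metric $g_{ij}=\partial_iY\cdot\partial_jY$ is a multiple of $|dz+m\,d\bar z|^2$, where
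$$m=\frac{g_{11}-g_{22}+2ig_{12}}{g_{11}+g_{22}+2\sqrt{\det g}}\in C([0,T];H^{k-1})\cap C^1([0,T];H^{k-2}).$$
Since $m(0)=0$, we have $\|m\|_{k-2}\le PT$ and $\|m\|_{k-1}\le P$.

We solve the Beltrami equation by the usual Neumann series [2, Ch. V]. Let $B=\partial\bar\partial^{-1}$ be the Beurling transform, a Fourier multiplier of modulus at most one, taken to annihilate constants. The norm $\|h\|_*=\|h\|_{k-2}+T\|h\|_{k-1}$ satisfies $\|gh\|_*\le C\|g\|_*\|h\|_*$ with $C$ independent of $T$, and $\|m\|_*\le PT$. After decreasing $T$ to a smaller $1/P$, the equation
$$h=m(1+Bh)$$
therefore has a solution $h\in C([0,T];H^{k-1})\cap C^1([0,T];H^{k-2})$, with $\|h\|_*\le PT$ and $h(0)=0$.

We next choose $\zeta$ with $\bar\partial\zeta=h$ and $\partial\zeta=Bh$. On the torus, take $\bar z$ times the mean of $h$, plus a periodic function of mean zero.

On $\mathbb R^2$, put $w=Y_1+iY_2-z\in C^1([0,T];L^3)$. The linearization of $m$ at the flat plane is $\bar\partial w$. Hence
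$$h-\bar\partial w=(m-\bar\partial w)+mBh$$
is a sum of products of two functions in $C^1([0,T];L^2\cap L^\infty)$, so it lies in $C^1([0,T];L^1\cap L^3)$. Since $1/z\in L^1+L^3$, Young's inequality allows us to take
$$\zeta=w+\frac1{\pi z}*(h-\bar\partial w)\in C^1([0,T];L^3).$$

In both cases $\zeta(0)=0$, $\|\nabla\zeta\|_{L^\infty}\le PT$, and $\psi=z+\zeta$ satisfies $\bar\partial\psi=m\,\partial\psi$. For a suitable $T=1/P$, the map $\psi$ is a diffeomorphism and $Y\circ\psi^{-1}$ is isothermal.

On $\mathbb R^2$, set $\phi=\psi$. On the torus, write $\psi$ as a linear map composed with a map $\phi$ for which $\phi-\mathrm{id}$ is periodic. Put $X=Y\circ\phi^{-1}$. Then $X(0)=X_0$ and
$$\partial_tX=\big(\partial_tY-\nabla Y(\nabla\phi)^{-1}\partial_t\phi\big)\circ\phi^{-1}.$$
The added velocity is tangential, so $X$ solves the Muskat problem. The stated regularity and bounds follow from the composition rule above. ∎

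## 7. Agreement with the contour equations of [9]

This section is not used above. It checks, for $\mathbb M=\mathbb R^2$, that the isothermal solution satisfies the equations in the form in which [9] writes them.

There the velocity is the gradient of a double-layer potential whose density solves
$$\Omega-A\mathcal D\Omega=-\frac{2\varrho}{\mu^++\mu^-}X_3.$$
This equation is invariant under reparametrization, so in solving it we may assume $U\in H^k$. The kernel of $\mathcal D$ is the transpose of that of $K$. Lemma 5 therefore gives a unique $\Omega\in L^2$.

The gradient of the kernel of $\mathcal D$ has the same structure as $\partial_{y_i}\kappa$ in Lemma 3(a), so $\Omega\in H^1\subset L^4$. The classical smoothing $L^4\to C^{0,\delta}\to C^{1,\delta}$ of $\mathcal D$, for small $\delta>0$, then gives $\Omega\in C^{1,\delta}$. The mean of the two velocity traces is the Birkhoff–Rott integral $BR$. It lies in $L^2$ by (2.4), because on each of $|y|<1$ and $|y|>1$ its kernel is odd and homogeneous up to an integrable error.

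By the jump relations for the double layer [6, Ch. 2], this velocity is a Darcy flow. By Proposition 6 it is ours, and in particular the two Rayleigh–Taylor functions agree.

Our isothermal solution therefore satisfies $\partial_tX=BR+C_1\partial_1X+C_2\partial_2X$ with $C_1,C_2\in L^3$. Differentiating the isothermal identities in time gives
$$2\bar\partial(C_1+iC_2)=\frac{\partial_2BR\cdot\partial_2X-\partial_1BR\cdot\partial_1X-i\,(\partial_1BR\cdot\partial_2X+\partial_2BR\cdot\partial_1X)}{|\partial_1X|^2}.$$
By Liouville's theorem this equation has only one solution in $L^3$. Its expression as a Cauchy integral is the choice of tangential terms made in [9, (3.1)–(3.2)].
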